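\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\DH}{\Delta_p^H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Failure of monotonicity in half-spaces]{Failure of monotonicity for anisotropic quasilinear problems in half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\it 2020 Mathematics Subject Classification: 35B06, 35J62, 35J92, 52A21}

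\begin{document}
\begin{abstract}
We prove that, in dimension $N\ge3$, the monotonicity theorem of Berestycki, Caffarelli and Nirenberg holds for the Finsler Laplacian in all half-spaces if and only if the norm is Euclidean. For any other smooth uniformly elliptic norm and any $1<p<\infty$, we find a half-space and a $C^1$ function $f$, with $f(0)=0$, such that the Dirichlet problem for $-\Delta^H_pu=f(u)$ has a bounded positive solution with infinitely many peaks. For $p=2$ one can take $f(u)=u^q-u$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results.}

This paper deals with bounded weak solutions of
\begin{equation}\label{P}
\begin{cases}
-\DH u:=-\dv\big(H(\n u)^{p-1}\n H(\n u)\big)=f(u), & \text{ in }\R^N_+\\
u(x',y)>0, & \text{ in }\R^N_+\\
u(x',0)=0, & \text{ on }\partial\R^N_+
\end{cases}
\end{equation}
under the hypotheses
\begin{itemize}
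\item[($H_1$)] $N\ge3$ and $1<p<\infty$;
\item[($H_2$)] $H$ is a norm on $\R^N$, of class $C^\infty$ in $\R^N\setminus\{0\}$, and $D^2(H^2)>0$ there.
\end{itemize}
Here $x=(x',y)\in\R^{N-1}\times\R$ and $\R^N_+=\{y>0\}$.

When $H(\xi)=|\xi|$, the moving plane method shows in great generality that solutions increase with $y$. For $p=2$ this is due to Dancer \cite{Dan} and to Berestycki, Caffarelli and Nirenberg \cite{BCN1,BCN2}, whose theorem covers every Lipschitz $f$ with $f(0)\ge0$. Coercive epigraphs had been treated by Esteban and Lions \cite{EL}. For $p\ne2$ and positive $f$ we refer to \cite{FMS,FMS2} and to the work of Farina, Montoro, Riey and Sciunzi \cite{FMRS}, which handles all $1<p<2$ together with a first-order term, and which is our starting point. Nonlinearities that change sign are considered in \cite{EFMS}.

So monotonicity survives degeneracy and lower order terms. What all these proofs still need is the invariance of the operator under a reflection, and one would like to know whether the theorem needs it too. The anisotropic operator $\DH$ is the natural test. Many results first proved by moving planes are known to hold for it: Serrin's theorem for the torsion problem \cite{CS,FZ}, the classification of finite energy solutions of the critical equation \cite{CFR}, and the Gidas--Ni--Nirenberg theorem for certain nonlinearities \cite{DPV}. See also \cite{CFV,SV} for one-dimensional symmetry results. To our knowledge, the question for half-spaces had not been settled.

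We show that the answer is of the opposite kind. The relevant condition is
\begin{itemize}
\item[($H_3$)] the set $\{\xi\,:\,H(\xi)=1,\ \partial_NH(\xi)=0\}$ is not contained in a hyperplane.
\end{itemize}
This set is the shadow boundary of the ball $\{H\le1\}$ under vertical light. Our main result is the following:

\begin{theorem}\label{main}
Let $(H_1)$, $(H_2)$ and $(H_3)$ hold. Then there exist $f\in C^1([0,\infty))$, with $f(0)=0$, and a solution $u\in C^{1,\alpha}_{loc}(\overline{\R^N_+})\cap W^{1,\infty}(\R^N_+)$ of \eqref{P} which has infinitely many local maxima and is not monotone in any direction.
\end{theorem}

By a theorem of Blaschke, only ellipsoids have all their shadow boundaries flat. This leads to a characterization of the norms for which the monotonicity theorem is true.

\begin{corollary}\label{char}
Let $N\ge3$, $p=2$ and let $(H_2)$ hold. The following are equivalent:
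\begin{itemize}
\item[a)] in every half-space, and for every $f\in C^1([0,\infty))$ with $f(0)\ge0$, each bounded positive solution of $-\Delta_2^Hu=f(u)$ vanishing on the boundary is monotone in some direction;
\item[b)] $H^2$ is a quadratic form, that is, $\Delta^H_2$ is the Laplacian in suitable linear coordinates.
\end{itemize}
\end{corollary}

Monotonicity fails already for the stationary nonlinear Schr\"odinger equation, and it fails in coercive epigraphs as well.

\begin{theorem}\label{nls}
Let $p=2$, let $(H_1)$, $(H_2)$ and $(H_3)$ hold and let $1<q<\frac{N+2}{N-2}$. There is $\eps_0=\eps_0(H)>0$ such that, in every domain $\Omega$ of class $C^2$ containing the cone
\[
\cC:=\{y>\eps_0|x'|\},
\]
the equation $-\Delta_2^Hu+u=u^q$ has a bounded positive solution which vanishes on $\partial\Omega$ and is not monotone in any direction.
\end{theorem}

For the Laplacian in $\R^3_+$ this problem has no bounded positive solution, by the one-dimensional symmetry theorem of \cite{BCN2}. Thus that theorem, the Liouville theorem it implies, and the theorem of Esteban and Lions are all false for general norms.

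These results come from one construction. We state it for nonlinearities satisfying:
\begin{itemize}
\item[($F_1$)] $f\in C([0,\infty))\cap C^\infty((0,\infty))$, $f(0)=0$ and, for some $\sigma>0$,
\[
f'(s)=-(p-1)^2s^{p-2}(1+O(s^\sigma))\quad\text{as }s\to0^+.
\]
\item[($F_2$)] There is a \emph{ground state} $w\in C^1([0,\infty))$, namely a solution of
\[
-(r^{N-1}|w'|^{p-2}w')'=r^{N-1}f(w),\qquad w'<0\quad\text{in }(0,\infty),
\]
with $w'(0)=0$ and $w(\infty)=0$. Moreover $f(w(0))>0$ and, if $p\neq2$, $f'(w(0))<0$.
\item[($F_3$)] Set $P(r):=(p-1)r^{N-1}|w'|^{p-2}$. If $\psi$ is bounded, $(P\psi')'+r^{N-1}f'(w)\psi=0$ in $(0,\infty)$ and $P\psi'\to0$ as $r\to0$, then $\psi\equiv0$.
\end{itemize}
We write $\|x\|=H^\circ(x):=\max_{H(\xi)=1}x\cdot\xi$ for the dual norm. \emph{All distances, and the balls $B_r(x)$, refer to this norm.}

\begin{theorem}\label{general}
Let $(H_1)$--$(H_3)$ and $(F_1)$--$(F_3)$ hold. There is $\eps_0=\eps_0(H)>0$ with the following property. Let $\Omega$ be a domain of class $C^2$ containing $\cC=\{y>\eps_0|x'|\}$, and let $\eps>0$. For every large $L$ there exist an infinite set $\mathcal X$, such that the balls $B_{L/2}(z)$, $z\in\mathcal X$, are disjoint and contained in $\cC$, and a solution $u\in C^{1,\alpha}_{loc}(\overline\Omega)$ of
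\[
-\DH u=f(u),\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\]
such that
\begin{equation}\label{shape}
|u(x)-w(\dist(x,\mathcal X))|\le\eps\qquad\text{in }\Omega.
\end{equation}
\end{theorem}

The peaks of $u$ form three infinite chains issuing from a common peak. Entire solutions of this shape were found for the Laplacian by Malchiodi \cite{Mal}, in analogy with the constant mean curvature surfaces of Kapouleas \cite{Kap}. We will see that a chain with direction $e$ pulls in the direction $\n H^\circ(e)$. In the Euclidean case the two directions agree, so three chains in equilibrium cannot all move away from a hyperplane. Under $(H_3)$ they can. A related fact is known in location theory: in a non-Euclidean space of dimension at least three, the Fermat point of a triangle may lie outside the triangle \cite{BFS}.

The analysis has to differ from that of \cite{Mal}. The equation remains nonlinear however small $u$ is, so the tails of two peaks do not add up, and a sum of ground states is not an accurate approximation where the peaks interact. We compute the interaction instead from the stress tensor, by means of sharp barriers and a Liouville theorem.

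\begin{remark}
(i) Condition $(H_3)$ holds for norms arbitrarily close to the Euclidean one, for instance for $H(\xi)^2=|\xi|^2+t\,\xi_1^3\xi_N/|\xi|^2$ with $t\neq0$ small. Indeed, in this case $\partial_NH$ vanishes on a graph $\xi_N=-\frac t2\xi_1^3/|\xi'|^2+O(t^2|\xi'|)$.

(ii) Our nonlinearities change sign. We do not decide the case $f>0$, the case $N=2$, or the case of a single half-space for which $(H_3)$ fails although the operator has no reflection symmetry.
\end{remark}

The paper is organized in the following way.
\begin{itemize}
\item[i)] In Section \ref{s2} we use $(H_3)$ to choose the directions of the chains.
\item[ii)] In Section \ref{s3} we study a single peak.
\item[iii)] In Section \ref{s4} we prove two-sided estimates which are uniform in the number of peaks.
\item[iv)] In Section \ref{s5} we compute the force between consecutive peaks.
\item[v)] In Section \ref{s6} we prove Theorem \ref{general}, and in Section \ref{s7} the remaining results.
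\end{itemize}

\section{Three balanced directions pointing upwards}\label{s2}

\noindent{\sc Notation.} The letters $c,C$ stand for positive constants whose value may change at each occurrence. We set $p'=p/(p-1)$, $B_r=B_r(0)$, $G=H^p/p$ and $a=\n G$, so that $\DH u=\dv a(\n u)$. The maps $\n H$ and $\n H^\circ$ are $0$-homogeneous, and they are inverse to each other between $\{H=1\}$ and $\partial B_1$. Hence, with $r=\|x\|$,
\[
\DH\big(U(\|x\|)\big)=r^{1-N}\big(r^{N-1}|U'|^{p-2}U'\big)'.
\]
We use freely the interior and boundary $C^{1,\alpha}$ estimates of \cite{Di,T,Li}, Schauder theory where the gradient does not vanish, and the weak comparison principle for $-\DH+g$ with $g$ increasing.

\begin{lemma}\label{tripod}
Under $(H_1)$--$(H_3)$ there are $\xi_1,\xi_2,\xi_3\in\R^N\setminus\{0\}$ such that, setting $e_i:=\n H(\xi_i)$,
\[
\xi_1+\xi_2+\xi_3=0,\qquad e_i\in\R^N_+,\qquad \xi_i\cdot e_j<0\quad\text{for }i\ne j.
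\]
\end{lemma}

\begin{proof}
For $\xi'\in\R^{N-1}$ let $S(\xi')$ be the minimum point of $t\mapsto H(\xi',t)$. Then $S$ is smooth off the origin, $S(t\xi')=tS(\xi')$ for all real $t$, and $\partial_NH(\xi',t)>0$ for $t>S(\xi')$. By $(H_3)$, $S$ is not additive. So there is a two-dimensional subspace $V\subseteq\R^{N-1}$ on which it is not linear. The function $h(\xi'):=H(\xi',S(\xi'))$ is a smooth strictly convex norm, and
\begin{equation}\label{gradh}
\n H(\xi',S(\xi'))=(\n h(\xi'),0).
\end{equation}

Among the triples of nonzero vectors of $V$ with zero sum, consider the open set $\mathcal T$ defined by $\xi_i'\cdot\n h(\xi_j')<0$ for $i\neq j$. It is invariant under change of sign. It contains the equilateral triples, those with $h(\xi_i')=1$ for all $i$, because for them
\[
\xi_1'\cdot\n h(\xi_2')=-1-\xi_3'\cdot\n h(\xi_2')<0
\]
by strict convexity, and similarly for the other indices.

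Fix $\xi_1'$ on the unit circle of $(V,h)$. The function $\xi_2'\mapsto h(\xi_1'+\xi_2')$ goes from $2$ to $0$ along each of the two arcs from $\xi_1'$ to $-\xi_1'$. It has no critical point inside them, since at such a point $\xi_1'+\xi_2'$ would be parallel to $\xi_2'$. Therefore the positively oriented equilateral triples form a continuous closed curve, parametrized by $\xi_1'$ and invariant under change of sign. The component $\mathcal T_0$ of $\mathcal T$ containing this curve is invariant as well.

The function $\Sigma:=S(\xi_1')+S(\xi_2')+S(\xi_3')$ is odd on $\mathcal T_0$. If it vanished identically, for every equilateral triple we would have
\[
S(-s\xi_2'-t\xi_3')=-sS(\xi_2')-tS(\xi_3')\qquad\text{for $(s,t)$ near $(1,1)$}.
\]
Then $S|_V$ would be linear near each point of $V\setminus\{0\}$, hence linear. So $\Sigma$ takes both signs, and the connected set $\mathcal T_0$ contains a boundary point of $\{\Sigma<0\}$. Take a triple with $\Sigma<0$ close to that point, and put
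\[
\xi_i:=\big(\xi_i',\,S(\xi_i')-\Sigma/3\big).
\]
These vectors have zero sum and $\partial_NH(\xi_i)>0$. The last condition follows from \eqref{gradh} by continuity.
\end{proof}

We fix these vectors, and note that $\|e_i\|=1$. We also fix $\eps_0>0$ and $\kappa\in(0,1)$ so small that
\begin{equation}\label{kappa}
B_\kappa(e_i)\subset\cC=\{y>\eps_0|x'|\},\qquad \xi_i\cdot e_j\le-\kappa H(\xi_i)\quad\text{for }i\ne j.
\end{equation}

\section{The ground state and its perturbations}\label{s3}

Assume $(F_1)$--$(F_3)$ and let $M=w(0)$. We also write $w$ for the function $w(\|x\|)$, which solves $-\DH w=f(w)$ in $\R^N$. We have
\begin{equation}\label{asw}
|w'(r)|^{p-1}\sim f(M)r/N\quad\text{as }r\to0,\qquad w'/w\to-1\quad\text{as }r\to\infty.
\end{equation}
For the second statement, observe that $h=(-w'/w)^{p-1}$ solves
\[
h'=(p-1)(h^{p'}-1)-\tfrac{N-1}{r}h+o(1),
\]
and that it neither vanishes nor blows up. This forces $h\to1$.

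Choose a smooth, bounded, nondecreasing function $k$ on $\R$ such that $k=0$ on $(-\infty,s_0]$ for some $s_0>0$, $k'>f'$ on $(0,M+1]$ and, if $p\ne2$, $k$ is constant near $M$. Put $g=k-f$ on $[0,M+1]$. Extend $g$ to an odd function, smooth off the origin, so that
\begin{equation}\label{g}
g'(s)>0,\quad cs^{p-1}\le g(s)\le Cs^{p-1}\quad(s>0),\qquad \frac{g(s)}{s^{p-1}}=p-1+O(s^\sigma)\quad(s\to0^+).
\end{equation}
Fix $R$ with $w(R)<s_0$. Let $D=\overline{B_R}$ if $p=2$. If $p\neq2$, let $D=\overline{B_R}\setminus B_{R_0}$, where $R_0>0$ is so small that $k$ is constant near $[w(R_0),M]$. In both cases $k'(w)\not\equiv0$, because $f(M)>0$, and
\begin{equation}\label{offD}
k(w+t)=k(w)\quad\text{outside $D$, for all small $|t|$}.
\end{equation}

Let $\Gamma(s)=\int_0^sg$. The \emph{stress tensor} of a function $u$ acts on vectors by
\[
T\nu:=\big(G(\n u)+\Gamma(u)\big)\nu-\big(a(\n u)\cdot\nu\big)\n u.
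\]
If $u\in C^1$ solves $-\DH u+g(u)=\mu\in L^\infty$ in an open set, then
\begin{equation}\label{stress}
\int T\n\chi=-\int\chi\,\mu\n u
\end{equation}
for every Lipschitz $\chi$ with compact support in that set. Indeed, $u$ minimizes the convex functional $\int G(\n u)+\Gamma(u)-\mu u$ under compactly supported perturbations. For smooth $\chi$ we get \eqref{stress} by differentiating along $u(x+t\chi(x)e)$, $e\in\R^N$, and the general case follows by approximation.

Let $A=Da(\n w)$. We call $v$ a \emph{tame} solution of $-\dv(A\n v)+Qv=h$ if it is bounded, it is a $C^1$ weak solution in $\R^N\setminus\{0\}$, and the flux of $A\n v$ through $\partial B_r$ tends to $0$ as $r\to0$.

\begin{lemma}\label{kernel}
Let $h=0$. If $Q=g'(w)$, the only tame solution is $0$. If $Q=-f'(w)$, the tame solutions are the functions $\lambda\cdot\n w$, $\lambda\in\R^N$.
\end{lemma}

\begin{proof}
Write $x=r\theta$ with $\theta\in\partial B_1$, and $dx=r^{N-1}dr\,d\theta$. Then
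\[
A=|w'|^{p-2}\big((p-1)\,\theta\otimes\theta+D^2H(\n H^\circ(\theta))\big).
\]
For a $0$-homogeneous function $Y$ let $\mathcal DY$ be the restriction to $\partial B_1$ of $\dv(D^2H(\n H^\circ)\n Y)$. Since $D^2H(\xi)\xi=0$,
\[
\dv\big(A\n(\psi(r)Y)\big)=r^{1-N}(P\psi')'Y+r^{-2}|w'|^{p-2}\psi\,\mathcal DY.
\]
The operator $\mathcal D$ is elliptic and self-adjoint in $L^2(d\theta)$. Under the Gauss map it is $N-1$ times the Hilbert--Brunn--Minkowski operator of the convex body $\overline{B_1}$. By Hilbert's theorem (see \cite[Section 5]{KoM}), the eigenvalue $0$ of $-\mathcal D$ is simple, the next eigenvalue is $N-1$, and its eigenspace is spanned by the $N$ components of $\n H^\circ$. The coefficient $\psi$ of $v$ along an eigenfunction with eigenvalue $\nu$ is bounded and solves
\begin{equation}\label{mode}
(P\psi')'=r^{N-1}\big(\nu r^{-2}|w'|^{p-2}+Q\big)\psi.
\end{equation}

\emph{Case $\nu=0$.} Tameness gives $P\psi'\to0$ at the origin. For $Q=-f'(w)$ we conclude by $(F_3)$. On an interval where $Q>0$, the function $P\psi\psi'$ is strictly increasing for every nontrivial solution. So, for either choice of $Q$, a nontrivial solution has the following properties:
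\begin{itemize}
\item[(A)] if $Q>0$ on $(0,r_0]$, $\psi$ is bounded there and $P\psi'\to0$ at $0$, then $\psi\psi'(r_0)>0$;
\item[(B)] if $Q>0$ on $[r_0,\infty)$ and $\psi$ is bounded there, then $\psi\psi'(r_0)<0$.
\end{itemize}
To check (B), note that otherwise $|\psi|$ increases on $(r_0,\infty)$. By $(F_1)$ and \eqref{asw} we then get $P(r)|\psi'(r)|\ge c\int_{r-1}^rs^{N-1}w^{p-2}ds\ge cP(r)$ for large $r$, so $\psi$ is unbounded. For $Q=g'(w)>0$, (A) and (B) together give $\psi=0$.

\emph{Case $\nu\ge N-1$.} The function $w'$ solves \eqref{mode} with $\nu=N-1$ and $Q=-f'(w)$. Setting $\psi=w'z$ and $\varrho=r^{N-1}|w'|^p$, equation \eqref{mode} becomes
\begin{equation}\label{zeq}
(p-1)(\varrho z')'=\big((\nu-N+1)r^{-2}\varrho+r^{N-1}(w')^2(Q+f'(w))\big)z.
\end{equation}
The coefficient on the right is nonnegative, since $g'+f'=k'$. If $zz'>0$ at some point, then $|z|$ increases and $\varrho|z'|\ge c$ to the right of it. By \eqref{asw}, $|\psi|\ge cr^{1-N}|w'|^{1-p}\to\infty$ as $r\to\infty$. If $zz'<0$ at some point, arguing to the left we obtain $|\psi|\ge cr^{2-N}|w'|^{1-p}\to\infty$ as $r\to0$. Hence $z$ is constant. It is zero unless $\nu=N-1$ and $Q=-f'(w)$. Since $\n w=w'\n H^\circ$, the lemma follows.
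\end{proof}

Let $X=L^\infty(D)$, with functions extended by zero. For $\varphi\in X$ let $U_\varphi\in W^{1,p}(\R^N)$ be the solution of
\[
-\DH U_\varphi+g(U_\varphi)=k(w+\varphi)\quad\text{in }\R^N.
\]
The right-hand side is nonnegative and supported in $\overline{B_R}$, and $U_0=w$. We have $X=X_0\oplus Z$, where
\[
X_0:=\Big\{\varphi\in X:\int_Dk'(w)\varphi\n w=0\Big\},\qquad Z:=\{\lambda\cdot\n w|_D:\lambda\in\R^N\}.
\]
Let $\Pi$ be the projection onto $X_0$ along $Z$.

\begin{proposition}\label{single}
For small $\varphi$ we have $|U_\varphi-w|\le C\|\varphi\|_X$ in $\R^N$. There is a compact linear operator $K:X\to X$ such that
\[
\|U_\varphi-w-K\varphi\|_X=o(\|\varphi\|_X)\qquad\text{as }\varphi\to0,
\]
and $I-K$ is an isomorphism of $X_0$ onto itself.
\end{proposition}

\begin{proof}
Since $g'\ge c$ near the range of $w|_D$, the functions $w\pm C\|\varphi\|_X$ are a supersolution and a subsolution. This gives the first claim.

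Let $t_n\to0^+$, let $\varphi_n\rightharpoonup\varphi$ weakly$^*$ in $X$, and set $U_n=U_{t_n\varphi_n}$ and $v_n=(U_n-w)/t_n$. Then $|v_n|\le C\|\varphi_n\|_X$ and $U_n\to w$ in $C^1_{loc}$. By the mean value formula,
\[
-\dv(A_n\n v_n)+Q_nv_n=k'(w)\varphi_n+o(1).
\]
Here $Q_n\to g'(w)$ locally uniformly, while on compact subsets of $\R^N\setminus\{0\}$ the matrices $A_n$ converge to $A$ with bounded H\"older norms. So a subsequence of $v_n$ converges in $C^1_{loc}(\R^N\setminus\{0\})$. Moreover $\|v_n\|_{C^\alpha(D)}\le C\|\varphi_n\|_X$. For $p\ne2$ this holds because $0\notin D$, and for $p=2$ by De Giorgi's theorem, the $A_n$ being uniformly elliptic. The equations of $U_n$ and $w$ show that the flux of $A_n\n v_n$ through $\partial B_r$ is at most $Cr^N\|\varphi_n\|_X$ in modulus, for $r\le1$.

The limit $v$ is therefore a tame solution of $-\dv(A\n v)+g'(w)v=k'(w)\varphi$. It is unique by Lemma \ref{kernel}, and we set $K\varphi=v|_D$. The operator $K$ is linear, and taking $\varphi_n=\varphi$ shows that $v$ obeys the three bounds above. Thus $K$ is compact, and the same compactness argument gives $K\varphi_n\to K\varphi$ in $X$. Hence $\|v_n-K\varphi_n\|_X\to0$. As bounded sequences in $X$ have weakly$^*$ convergent subsequences, the expansion follows.

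By Lemma \ref{kernel}, $\ker(I-K)=Z$, so the range of $I-K$ has codimension $N$. Letting $\chi\to1$ in \eqref{stress} gives $\int k(w+t\varphi)\n U_{t\varphi}=0$. Since also $\int k(w)\n w=0$, we get
\[
\int\big(k(w+t\varphi)-k(w)\big)\n U_{t\varphi}=-\int k(w)\n(U_{t\varphi}-w)=\int k'(w)(U_{t\varphi}-w)\n w.
\]
Dividing by $t$ and letting $t\to0$, we find $(I-K)\varphi\in X_0$. So the range is $X_0$, and the proof is complete.
\end{proof}

\section{Sharp estimates for configurations of peaks}\label{s4}

Let $L$ be large, let $\delta>0$ be small and let $n\ge2$. Consider the tree with vertices
\[
\cV=\{0\}\cup\{(i,m):1\le i\le3,\ 1\le m\le n\},
\]
where $(i,m)$ is adjacent to $(i,m-1)$ and $(i,0)$ means $0$. We write $|j|$ for the distance in the tree from $j$ to $0$. Fix $x_0$ with $B_{2L}(x_0)\subset\cC$, and set $\eta=\kappa/16$. A \emph{configuration} consists of vectors $b_{(i,m)}$, called bonds, and of functions $\varphi_j\in X_0$, $j\in\cV$, such that
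\begin{equation}\label{conf}
\|b_{(i,m)}-2Le_i\|\le2\eta L,\qquad\|\varphi_j\|_X\le\delta.
\end{equation}
Its \emph{peaks} are $x_0$ and the points $x_{(i,m)}=x_0+b_{(i,1)}+\dots+b_{(i,m)}$.

Pairing with $\xi_i/H(\xi_i)$ and using \eqref{kappa}, we get $\|m_1e_i-m_2e_{i'}\|\ge m_1+\kappa m_2$ for $i\neq i'$. So two peaks at distance $m$ in the tree are at least $2L(1+\kappa(m-1)-\eta m)$ apart, whether or not they lie on the same chain. Hence
\begin{equation}\label{sep}
\|x_j-x_l\|\ge2L(1+\kappa m/4)\qquad\text{if $j,l$ are at distance $m\ge2$ in the tree}.
\end{equation}
In particular a ball of radius $\rho$ contains at most $C(1+\rho/L)$ peaks. Since $\cC$ is a convex cone, \eqref{kappa} also gives
\begin{equation}\label{inside}
B_{2L+\kappa L|j|}(x_j)\subset\cC\cap B_{\rho_n}\subset\Omega_n:=\Omega\cap B_{\rho_n}
\end{equation}
for all configurations, provided the radii $\rho_n\to\infty$ are large enough.

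To a configuration we associate the solution $u\in W^{1,p}_0(\Omega_n)$ of
\begin{equation}\label{aux}
-\DH u+g(u)=\mu:=\sum_{j\in\cV}\mu_j,\qquad\mu_j(x):=k(w+\varphi_j)(x-x_j).
\end{equation}
Extended by zero, $u$ is continuous in $\R^N$, since $\Omega_n$ satisfies an exterior cone condition. By comparison $0\le u\le C$. We put $r_j=\|x-x_j\|$ and $d=\min_jr_j$.

\emph{In this section and the next, constants do not depend on $L$, $n$, $\delta$ or the configuration, and $o(1)$ tends to zero as $L\to\infty$, uniformly in the other data.}

\begin{lemma}\label{rough}
There is $\vartheta\in(0,1)$ such that
\begin{equation}\label{drop}
u(x)\le\vartheta\sup_{B_1(x)}u\qquad\text{if }d(x)\ge R+1.
\end{equation}
Moreover $u\le Ce^{-cd}$, and $|u(x_j+\cdot)-U_{\varphi_j}|\le Ce^{-cL}$ in $B_{L/2}$.
\end{lemma}

\begin{proof}
Let $s$ be the supremum in \eqref{drop} and $h(z)=s\big(\vartheta+(1-\vartheta)\|z-x\|^{p'}\big)$. By \eqref{g},
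\[
\DH h=N\big(p's(1-\vartheta)\big)^{p-1}\le g(h)
\]
if $\vartheta$ is close to $1$. Comparison in $B_1(x)\cap\Omega_n$ gives \eqref{drop}, and iteration gives the exponential decay. The same decay holds for $U_{\varphi_j}$. So $u(x_j+\cdot)$ and $U_{\varphi_j}$ solve the same equation in $B_{L/2}$ and differ by at most $Ce^{-cL}$ on its boundary. We conclude by comparison.
\end{proof}

\begin{proposition}\label{sharp}
Let $\gamma=\frac{N-1}{p(p-1)}$. There is $R_1$ such that, for $\delta$ small and $L$ large,
\begin{align}
u&\le C(1+d/L)^C\,d^{-\gamma}e^{-d}&&\text{where }d\ge R_1,\label{upper}\\
u&\ge c\,d^{-\gamma}e^{-d}&&\text{where }R_1\le d\le3L/2.\label{lower}
\end{align}
\end{proposition}

\begin{proof}
Where $\n\phi\neq0$ we have $\DH e^{-\phi}=e^{-(p-1)\phi}(p-1+\cQ[\phi])$, with
\[
\cQ[\phi]:=(p-1)\big(H(\n\phi)^p-1\big)-Da(\n\phi):D^2\phi.
\]
For the radial functions $\phi^\pm(r)=r+\gamma\log r\pm r^{-1/2}$, the choice of $\gamma$ gives
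\begin{equation}\label{Qpm}
\cQ[\phi^\pm]=\mp\tfrac{p(p-1)}2r^{-3/2}+O(r^{-2}).
\end{equation}

\emph{The upper bound.} Let $\tau>0$ be small and $R_1$ large. On $\{d\ge R_1\}$ we use a regularized minimum of the functions $\phi_j=\phi^+(r_j)$:
\[
\phi:=-\frac1\tau\log\sum_je^{-\tau\phi_j},\qquad\pi_j:=e^{\tau(\phi-\phi_j)},\qquad\zeta_j:=\n\phi_j.
\]
Then $\sum\pi_j=1$, $1\le H(\zeta_j)\le2$, $|D^2\phi_j|\le C/r_j$, and
\begin{equation}\label{soft}
\n\phi=\sum\pi_j\zeta_j,\qquad D^2\phi=\sum\pi_jD^2\phi_j-\tau\sum\pi_j(\zeta_j-\n\phi)\otimes(\zeta_j-\n\phi).
\end{equation}
Counting peaks in balls, we get $\sum_je^{-\tau(r_j-d)}\le C_\tau(1+d/L)$. Since $(\phi^+)'\ge1$, it follows that
\begin{equation}\label{softmin}
1\le e^{\tau(\phi^+(d)-\phi)}\le C_\tau(1+d/L).
\end{equation}
So it is enough to show that $ue^\phi$ has no positive maximum over $\{d\ge R_1\}$ at a point $x$ with $d(x)>R_1+1$. Indeed, the maximum exists because $u$ has compact support, and $ue^\phi\le Ce^{\phi^+(R_1+1)}$ where $R_1\le d\le R_1+1$.

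Suppose $x$ is such a point. By \eqref{drop}, $\phi(x)-\inf_{B_1(x)}\phi\ge\log(1/\vartheta)$. By \eqref{soft}, $|D^2\phi|\le C(\tau+1/R_1)$. Hence
\[
H(\n\phi(x))\ge c_1:=\min\{1,\tfrac12\log(1/\vartheta)\}.
\]
In particular $\n u(x)\neq0$ and $u$ is $C^2$ near $x$. A multiple of $e^{-\phi}$ touches $u$ from above at $x$, so \eqref{g} and Lemma \ref{rough} give
\begin{equation}\label{Qlow}
\cQ[\phi]\ge\frac{g(u)}{u^{p-1}}-(p-1)\ge-Ce^{-cd}\qquad\text{at }x.
\end{equation}

On the compact set $\{c_1\le H\le2\}$, the matrix $Da$ is bounded and Lipschitz, and $G(\zeta')\ge G(\zeta)+a(\zeta)\cdot(\zeta'-\zeta)+c|\zeta'-\zeta|^2$. Therefore, by \eqref{soft}, at $x$ we have
\[
\cQ[\phi]\le\sum_j\pi_j\Big(\cQ[\phi_j]-(c-C\tau)|\zeta_j-\n\phi|^2+\frac{C}{r_j}|\zeta_j-\n\phi|\Big).
\]
Fix $\tau$ with $C\tau\le c/2$. By Young's inequality and \eqref{Qpm}, the bracket is at most $-cr_j^{-3/2}$ if $R_1$ is large. For the nearest peak, \eqref{softmin} gives $\pi_j\ge c/d$. Thus $\cQ[\phi]\le-cd^{-5/2}$, which contradicts \eqref{Qlow} for $R_1$ large. This proves \eqref{upper}.

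\emph{The lower bound.} By \eqref{g} and \eqref{Qpm}, if $R_1$ is large and $0<s\le1$, then $h=se^{-\phi^-}$ satisfies $\DH h\ge g(h)$ for $r\ge R_1$. The same is true of $h-h(2L)$. By Proposition \ref{single} and Lemma \ref{rough}, $u\ge w(R_1)/2$ on $\partial B_{R_1}(x_j)$ when $\delta$ is small and $L$ is large. Fix $s$ with $h(R_1)\le w(R_1)/2$. Since $\mu\ge0$, comparison gives $u\ge h(r_j)-h(2L)$ in $\{R_1<r_j<2L\}$, a subset of $\Omega_n$ by \eqref{inside}. This yields \eqref{lower}.
\end{proof}

Applying the interior gradient estimate to $u/\sup_{B_1(x)}u$, we deduce that the stress tensor of $u$ satisfies
\begin{equation}\label{Tbound}
|T(x)|\le Cd^Ce^{-pd}\qquad\text{if }d(x)\ge R_1+1\text{ and }B_1(x)\subset\Omega_n.
\end{equation}

\section{The force transmitted by a bond}\label{s5}

The profile of $u$ halfway between two peaks is identified by the following Liouville type result. Its first step uses doubling of variables, in the manner of Ishii and Lions \cite{IL}. No strong comparison principle is needed.

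\begin{lemma}\label{liouville}
Let $H(\zeta)=1$ and $t=\zeta\cdot x$. Let $v$ solve $\DH v=(p-1)v^{p-1}$ in $\R^N$, with $ce^{|t|}\le v\le Ce^{|t|}$. Then $v=V(t)$, and $V^p-|V'|^p\equiv(\min V)^p$.
\end{lemma}

\begin{proof}
\emph{Step 1: an entire solution $\tilde v$ with $ce^t\le\tilde v\le Ce^t$ is a multiple of $e^t$.} The function $\psi=\log\tilde v-t$ is bounded in $C^{1,\alpha}(\R^N)$. Where $\zeta+\n\psi\ne0$, it is smooth and
\begin{equation}\label{psieq}
Da(\zeta+\n\psi):D^2\psi=(p-1)\big(1-H(\zeta+\n\psi)^p\big).
\end{equation}
If $\psi$ is not constant, then for some $0<\eps<|\zeta|$ the function
\[
\psi(x)-\psi(z)-\eps\log(1+|x-z|)
\]
has a positive supremum. Along a maximizing sequence $|x-z|$ is bounded. Replacing $\psi$ by a limit of its translates, we may assume that the supremum is attained, at points $x\ne z$. There $\n\psi(x)=\n\psi(z)$, and this vector has length at most $\eps$. So \eqref{psieq} holds at both points, with the same coefficients and the same right-hand side.

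Moving $x$ and $z$ together gives $D^2\psi(x)\le D^2\psi(z)$, and then \eqref{psieq} forces $D^2\psi(x)=D^2\psi(z)$. Moving them in opposite directions along $\nu=(x-z)/|x-z|$ gives
\[
\big(D^2\psi(x)-D^2\psi(z)\big)\nu\cdot\nu\le-4\eps(1+|x-z|)^{-2}<0,
\]
a contradiction.

\emph{Step 2.} Let $\zeta\cdot h=0$. By compactness and Step 1, applied with $\pm\zeta$, we have $v(x+h)/v(x)\to1$ uniformly as $|t|\to\infty$. Given $\eps>0$, consider the solutions $v_1=v(\cdot+h)$ and $v_2=(1+\eps)v$. The function $\omega=(v_1-v_2-\eps)^+$ is supported in a slab $\{|t|\le t_0\}$, where $v_1$, $v_2$ and their gradients are bounded. On $\{\omega>0\}$ we have $v_1^{p-1}-v_2^{p-1}\ge c_\eps$. Test the two equations with $\omega e^{-s|x|}$, $s>0$, and subtract. Since $a$ is monotone,
\[
c_\eps\int\omega e^{-s|x|}\le C_\eps\,s\int\omega e^{-s|x|}.
\]
Taking $s$ small gives $\omega=0$. Letting $\eps\to0$ we get $v(\cdot+h)\le v$ for all such $h$, so $v=V(t)$. Finally, $V^p-|V'|^p$ is a first integral of the equation for $V$, and $V$ attains its minimum.
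\end{proof}

For a configuration we define
\[
\Lambda_j:=-\int\mu_j\n u,\qquad\cF_{(i,m)}:=\sum_{m'\ge m}\Lambda_{(i,m')},\qquad\cW:=\sum_{j\in\cV}\Lambda_j.
\]
One may think of $\Lambda_j$ as the external force needed to hold the peak $x_j$ in place, and of $\cF_j$ as the tension of the bond $b_j$.

\begin{proposition}\label{force}
For $L$ large, $|\cW|\le e^{-3pL/2}$. Moreover, for every $j\ne0$ there is $\Theta_j>0$ such that
\[
\cF_j=\Theta_j\big(\n H^\circ(b_j)+o(1)\big),\qquad\log\Theta_j=-\tfrac p2\|b_j\|+O(\log L).
\]
\end{proposition}

\begin{proof}
Let $\chi(s)=\min\{1,\frac12(1+s)^+\}$ and $\chi_*(x)=\chi(\dist(x,\R^N\setminus\Omega_n)-3)$. We will use the bound
\begin{equation}\label{tail}
\int_{\|x\|\ge\rho}\|x\|^Ce^{-p\|x\|}dx\le C\rho^{C+N}e^{-p\rho}\qquad(\rho\ge1).
\end{equation}
By \eqref{stress}, $\cW=\int T\n\chi_*$. On the support of $\n\chi_*$ we have $r_l\ge2L+\kappa L|l|-4$ for every $l$, by \eqref{inside}. Splitting this set according to the nearest peak, and using \eqref{Tbound} and \eqref{tail}, we get
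\begin{equation}\label{wall}
\int|T||\n\chi_*|\le e^{-3pL/2}.
\end{equation}

Now fix $j\neq0$, and write $\|b_j\|=2\ell$ and $\zeta=\n H^\circ(b_j)$, so that $|\ell-L|\le\eta L$. Removing the bond splits the tree into a part $\cV^+$ containing $j$ and a part $\cV^-$ containing $0$. Let $x_\pm$ be the corresponding endpoints of the bond, let $r_\pm=\|x-x_\pm\|$, and let $d_\pm=\min_{l\in\cV^\pm}r_l$. Set $\chi_j=\chi(d_--d_+)$. By \eqref{stress} and \eqref{wall},
\begin{equation}\label{Fj}
\cF_j=\int T\n(\chi_*\chi_j)=\int_{E'}\chi_*T\n\chi_j+O(e^{-3pL/2}),\qquad E':=\{|d_--d_+|<1\}.
\end{equation}
The main contribution comes from the \emph{neck}
\[
E:=\{|r_--r_+|<1,\ r_-\le\ell+\sqrt L\}.
\]
Any peak $x_l$ other than $x_\pm$ is at least $2L+\kappa L$ away from one of $x_\pm$, by \eqref{sep}. So $r_l\ge\ell+\kappa L/2$ on $E$. Hence $d_\pm=r_\pm$ within distance $\sqrt L$ of $E$, and $E\subset E'$. Also $\chi_*=1$ on $E$.

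\smallskip
\emph{Evaluation of the integral on $E'\setminus E$.} For $x$ in this set, choose $l\in\cV^-$ and $l'\in\cV^+$ realizing $d_-(x)$ and $d_+(x)$. Then $r_l-1\le d\le r_l$. If $l,l'$ are adjacent, then $r_l>\ell+\sqrt L$. If they are at distance $m\ge2$ in the tree, then $r_l\ge L(1+\kappa m/4)-1$ by \eqref{sep}, and there are at most $2m$ such pairs. By \eqref{Tbound} and \eqref{tail},
\begin{equation}\label{offneck}
\int_{E'\setminus E}\chi_*|T||\n\chi_j|\le CL^Ce^{-p\ell-p\sqrt L}+C\sum_{m\ge2}(mL)^Ce^{-pL(1+\kappa m/4)}\le e^{-p\ell-\sqrt L}.
\end{equation}

\emph{Evaluation of the integral on $E$.} By strict convexity of $\|\cdot\|$, the points of $E$ are within $o(L)$ of the midpoint of the bond. Thus $\n r_\pm=\mp\zeta+o(1)$ at bounded distance from $E$. For $z\in E$ this gives $\n\chi_j(z)=\zeta+o(1)$ and, locally uniformly in $x$,
\[
\big|d(z+x)-d(z)+|\zeta\cdot x|\big|\le1+o(1).
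\]
Take any sequence of configurations with $L\to\infty$, of bonds, and of points $z\in E$. Along a subsequence $\zeta$ converges, to a limit that we still call $\zeta$. By Proposition \ref{sharp} and \eqref{g}, along a further subsequence $u(z+\cdot)/u(z)$ converges in $C^1_{loc}(\R^N)$ to a function $v$ as in Lemma \ref{liouville}. So $v=V(\zeta\cdot x)$ with $c\le\min V\le1$, and
\[
\frac{T(z)\n\chi_j(z)}{u(z)^p}\longrightarrow\frac{p-1}p\big(V(0)^p-|V'(0)|^p\big)\zeta=\frac{p-1}p(\min V)^p\,\zeta.
\]
The sequence was arbitrary. Hence, uniformly on $E$, we have $T\n\chi_j=u^p(h\zeta+o(1))$ for a scalar function $h$ with $c\le h\le C$. Therefore
\[
\int_ET\n\chi_j=\Theta_j(\zeta+o(1)),\qquad\Theta_j:=\int_Ehu^p.
\]
The set $E$ contains the ball of radius $1/2$ about the midpoint, it has measure at most $CL^N$, and $d\ge\ell-1$ on it. So Proposition \ref{sharp} gives $L^{-C}e^{-p\ell}\le\Theta_j\le L^Ce^{-p\ell}$. The errors in \eqref{Fj} and \eqref{offneck} are then $o(\Theta_j)$, which concludes the proof.
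\end{proof}

\section{Proof of Theorem \ref{general}}\label{s6}

\emph{Step 1: a fixed point.} The map
\[
\beta(\xi):=-\tfrac2p\,\log H(\xi)\;\n H(\xi)
\]
is continuous and injective on $\{0<H<1\}$. Given a configuration, set
\[
\xi_i^*:=e^{-pL}\xi_i+\tfrac13\cW,\qquad v_j:=\big(u(x_j+\cdot)-w\big)|_D.
\]
Proposition \ref{force} says that $\beta(\cF_j)=b_j+o(L)$ and $\beta(\xi_i^*)=2Le_i+o(L)$. Define
\begin{equation}\label{map}
\hat b_{(i,m)}:=\beta(\xi_i^*)+b_{(i,m)}-\beta(\cF_{(i,m)}),\qquad\hat\varphi_j:=(I-K)^{-1}\Pi(v_j-K\varphi_j),
\end{equation}
the inverse being taken in $X_0$. By Proposition \ref{single} and Lemma \ref{rough}, $\|\hat\varphi_j\|_X\le o(\delta)+Ce^{-cL}$, where $o(\delta)$ refers to $\delta\to0$. We fix first $\delta$ small and then $L$ large, both independently of $n$. Then
\begin{equation}\label{margin}
\|\hat b_{(i,m)}-2Le_i\|\le\eta L,\qquad\|\hat\varphi_j\|_X\le\delta/2,\qquad|u-w(d)|\le C\delta\ \text{ in }\Omega_n.
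\end{equation}
So \eqref{map} sends the closed bounded convex set \eqref{conf} into itself. It is continuous, by uniqueness for \eqref{aux} and the $C^{1,\alpha}$ estimates. It is compact, since $K$ is compact and the $v_j$ are bounded in $C^1(D)$. By Schauder's theorem there is a fixed point.

\smallskip
\emph{Step 2: the forces vanish.} At the fixed point, injectivity of $\beta$ gives $\cF_{(i,m)}=\xi_i^*$ for all $i$ and $m$. Hence $\Lambda_{(i,m)}=\cF_{(i,m)}-\cF_{(i,m+1)}=0$ for $m<n$. By Lemma \ref{tripod}, also
\[
\Lambda_0=\cW-\sum_{i=1}^3\cF_{(i,1)}=-e^{-pL}(\xi_1+\xi_2+\xi_3)=0.
\]

\emph{Step 3: the equation holds.} Let $|j|<n$ and $u_j=u(x_j+\cdot)$. Since $K\varphi_j\in X_0$, the equation $\hat\varphi_j=\varphi_j$ reads $\varphi_j=\Pi v_j$. Thus
\[
w+\varphi_j=u_j+\lambda\cdot\n w\quad\text{on }D,\qquad\text{for some }|\lambda|\le C\delta.
\]
By \eqref{offD} and \eqref{margin}, $k(w+\varphi_j)=k(u_j)$ in $B_{L/2}\setminus D$. Moreover $\int_{B_R}k(u_j)\n u_j=0$, because $u_j<s_0$ on $\partial B_R$. Therefore
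\[
0=-\lambda\cdot\Lambda_j=\int_D\big(k(u_j+\lambda\cdot\n w)-k(u_j)\big)\,\lambda\cdot\n u_j.
\]
By \eqref{margin} and the $C^{1,\alpha}$ estimates, $u_j$ is as close as we wish to $w$ in $C^1(D)$ if $\delta$ was chosen small. So the last integral is at least $\frac12\int_Dk'(w)(\lambda\cdot\n w)^2\ge c|\lambda|^2$, and $\lambda=0$.

It follows that $\mu=k(u)$ outside the three balls $\overline{B_R(x_{(i,n)})}$. Since $u\le M+1$, the function $u$ solves $-\DH u=f(u)$ in $\Omega_n$ minus these balls.

\smallskip
\emph{Step 4: the limit $n\to\infty$.} The three balls leave every compact set, by \eqref{sep}. By a diagonal argument, along a subsequence each peak converges and the solutions converge in $C^1_{loc}(\overline\Omega)$. Let $\mathcal X$ be the set of limit peaks. The limit $u$ is a nonnegative solution in $\Omega$ and vanishes on $\partial\Omega$. It satisfies \eqref{shape} by \eqref{margin}, provided $C\delta\le\eps$, and it is nontrivial because $u(x_0)\ge M-C\delta$. Since $|f(u)|\le Cu^{p-1}$, the Harnack inequality \cite{Tr} gives $u>0$ in $\Omega$. \qed

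\section{Proof of Theorem \ref{nls}, Theorem \ref{main} and Corollary \ref{char}}\label{s7}

If $2\eps<w(0)-w(1)$, then \eqref{shape} gives $u(z)>\max_{\partial B_1(z)}u$ for every $z\in\mathcal X$. So $u$ has a local maximum in each ball $B_1(z)$, and it is not monotone in any direction.

\medskip
\noindent\textbf{Proof of Theorem \ref{nls}.} The function $f(s)=s^q-s$ satisfies $(F_1)$ with $p=2$. Its ground state satisfies $(F_2)$, and the linearized operator has no radial kernel in $L^2(\R^N)$; see \cite{Kw} and \cite[Lemma 2.1]{CGNT}. A function $\psi$ as in $(F_3)$ is regular at the origin and decays exponentially, so it vanishes. Theorem \ref{general} applies. \qed

\medskip
For general $p$ we choose the ground state first and then the nonlinearity.

\begin{lemma}\label{exf}
For every $1<p<\infty$ there is a function $f$ satisfying $(F_1)$--$(F_3)$ and equal to $-(p-1)s^{p-1}$ near $0$.
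\end{lemma}

\begin{proof}
Let $w_\infty$ minimize $\int_1^\infty(|v'|^p+(p-1)|v|^p)r^{N-1}dr$ subject to $v(1)=1$. It is positive and tends to zero. Since $r^{N-1}|w_\infty'|^{p-2}w_\infty'$ is strictly increasing, $w_\infty'<0$, and so $w_\infty$ is smooth. Choose $w$, smooth with $w'<0$ on $(0,\infty)$, such that
\[
|w'|^{p-1}=r+r^{1+p'}\ \text{ on }(0,1],\qquad\varrho:=r^{N-1}|w'|^p=e^r\ \text{ on }[2,3],\qquad w=w_\infty\ \text{ on }[4,\infty).
\]
Define $f$ on the range of $w$ by the equation in $(F_2)$. On $[0,1]$ we have $f(w)=N+(N+p')r^{p'}$, and $w$ is a smooth function of $r^{p'}$ with negative derivative. So $f$ extends smoothly beyond $w(0)$, $f'(w)<0$ on $[0,1]\cup[4,\infty)$, and $(F_1)$, $(F_2)$ hold.

For $\omega\in C_c^\infty((2,3))$ and small $t$, repeat the construction with $\varrho_t=\varrho+t\omega$ in place of $\varrho$, obtaining $w_t$ and $f_t$. Suppose that $(F_3)$ fails for all these choices, and let $\psi_t=w_t'z_t$ be a nontrivial solution as in $(F_3)$. By the computation leading to \eqref{zeq}, with $\nu=0$,
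\[
(\varrho_tz_t')'+\nu_0r^{-2}\varrho_tz_t=0,\qquad\nu_0:=\tfrac{N-1}{p-1}.
\]
On $(0,1]$ and on $[4,\infty)$ the equation does not depend on $t$. By (A) and (B) in the proof of Lemma \ref{kernel}, the solutions that are admissible at either end form a space of dimension at most one. So we may assume that $z_t=z_0$ on $(0,1]$, and $z_t$ is proportional to $z_0$ on $[4,\infty)$. Then
\[
0=\big[\varrho_tz_t'z_0-\varrho z_0'z_t\big]_1^4=t\int_2^3\omega\big(z_t'z_0'-\nu_0r^{-2}z_tz_0\big)dr.
\]
Divide by $t$ and let $t\to0$. As $\omega$ is arbitrary, $(z_0')^2=\nu_0r^{-2}z_0^2$ on $(2,3)$. Hence $z_0$ has no zero there and is a multiple of $r^{\sqrt{\nu_0}}$ or of $r^{-\sqrt{\nu_0}}$. Neither function solves $z''+z'+\nu_0r^{-2}z=0$, a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} Take $\Omega=\R^N_+$ and $f$ from Lemma \ref{exf}. Bounded solutions of \eqref{P} have bounded gradient, by the $C^{1,\alpha}$ estimates. If $p\ge2$, then $f\in C^1([0,\infty))$ and Theorem \ref{general} gives the result.

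Let $1<p<2$. We have to smooth $f$ at the origin. Keep $\delta$ and $L$ fixed as in Section \ref{s6}; constants may now depend on them. For small $t>0$, let $g_t\in C^1(\R)$ be odd and increasing, with $g_t=g$ on $[t,\infty)$ and $g_t(s)\ge s$ on $[0,t]$. For each configuration let $u^t$ solve \eqref{aux} with $g_t$ in place of $g$, and define $T^t$, $\cF_j^t$, $\cW^t$ accordingly. For $s\ge0$ we have $g_t(s+t)\ge g(s)$ and $g(s+t)\ge g_t(s)$, so comparison gives $|u^t-u|\le t$. By the $C^{1,\alpha}$ estimates, $T^t\to T$ uniformly on the support of $\chi_*$. We claim that
\begin{equation}\label{conv}
\cF_j^t\to\cF_j\quad\text{and}\quad\cW^t\to\cW\qquad\text{as }t\to0,
\end{equation}
uniformly in $n$, $j$ and the configuration.

We first show that, uniformly in $t$ as well,
\begin{equation}\label{alg}
u^t\le Cd^{-\nu}\quad\text{for large $d$, with some }\nu>\tfrac{N-p}p.
\end{equation}
The function $u^t$ lies below the finite energy solution of $-\DH\bar u=\mu$ in $\R^N$. Moreover $\int_{B_\rho(x)}\mu\le C\rho$ for $\rho\ge1$. The potential estimate of Kilpel\"ainen and Mal\'y \cite{KiM} then gives
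\[
u^t(x)\le C\int_{d(x)-R}^\infty\Big(\rho^{p-N}\int_{B_\rho(x)}\mu\Big)^{\frac1{p-1}}\frac{d\rho}\rho\le Cd(x)^{-\frac{N-1-p}{p-1}}.
\]
This proves \eqref{alg} if $p<N/2$. On the other hand, $\DH u^t\ge cu^t$ where $d>R$. With $\nu=p/(2-p)$ and $C_0$ large, the function
\[
h(z)=C_0\rho^{-\nu}\big(1-(\|z-x\|/\rho)^{p'}\big)^{-\nu}
\]
satisfies $\DH h\le ch$ in $B_\rho(x)$ and blows up on the boundary. Comparison, with $\rho=d(x)-R$, proves \eqref{alg} if $p>\frac{2N}{N+2}$. The two ranges cover $(1,2)$, since $\frac{2N}{N+2}<\frac N2$.

If $d(x)\ge4\rho$ and $\rho$ is large, Caccioppoli's inequality and \eqref{alg} yield
\begin{equation}\label{cacc}
\int_{B_\rho(x)}|T^t|\le C\int_{B_\rho(x)}\big(|\n u^t|^p+u^tg_t(u^t)\big)\le C\rho^{N-p-p\nu},
\end{equation}
and the exponent is negative. For $x$ in the set $E'$ of \eqref{Fj}, the peaks realizing $d_\pm(x)$ are at most $2d+1$ apart. By \eqref{sep} they are within $Cd$ of $x_-$, so $\|x-x_-\|\le Cd$ on $E'$. Similarly, \eqref{inside} gives $\|x-x_0\|\le Cd$ on the support of $\n\chi_*$. Cover these two sets by dyadic annuli centered at $x_-$ and $x_0$ respectively. By \eqref{cacc}, the parts beyond radius $\rho$ contribute at most $C\rho^{N-p-p\nu}$ to $\cF_j^t=\int T^t\n(\chi_*\chi_j)$ and to $\cW^t=\int T^t\n\chi_*$, and the same holds for $T$. On the remaining parts $T^t\to T$ uniformly. This proves \eqref{conv}.

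With $L$ fixed, the vectors $\cF_j$ and $\xi_i^*$ stay in a compact subset of $\{0<H<1\}$. By \eqref{conv} and \eqref{margin}, for one small $t$ independent of $n$, the map \eqref{map} built from $u^t$ still sends the set \eqref{conf} into itself, and $|u^t-w(d)|\le C\delta$. It is continuous and compact as before. Steps 2--4 of Section \ref{s6} now apply without change. They give the desired solution, for a $C^1$ nonlinearity equal to $k-g_t$ on $[0,M+1]$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{char}.} If b) holds, a linear change of variables reduces the problem to $-\Delta u=f(u)$ in a half-space. Since $f$ is Lipschitz on the range of $u$, a) follows from \cite{BCN1,BCN2}.

Conversely, assume a). Applying Theorem \ref{main} in rotated coordinates, we see that for every $\nu\ne0$ the shadow boundary $\{H=1,\ \nu\cdot\n H=0\}$ lies in a hyperplane. Blaschke's theorem (see \cite[Section 12.3]{Gr}) states that, for $N\ge3$, a convex body with this property is an ellipsoid. Hence $\{H\le1\}$ is an ellipsoid centered at the origin, which is b). \qed

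\end{document}
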